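\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Long--time relaxation of current in a 2D network of chaotic cavities:\\
exact asymptotics and the role of insulating boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The long-time relaxation of the average conductance is calculated, with a rigorous error bound, for an arbitrary network of chaotic cavities with many channels per contact. For a 2D sample with an entirely open boundary, this proves the power-law and log-normal tails predicted by the $\sigma$--model. An insulating edge divides the exponent of both tails by 2, and an insulating right-angle corner divides it by 4. At an explicitly found time, the log-normal tail gives way to a second power law.
\end{abstract}
\maketitle

Muzykantskii and Khmelnitskii (MK) \cite{MK} proposed that the average conductance $G(t)$ of a disordered metal is controlled at long times by a saddle point of the supersymmetric $\sigma$--model. Mirlin \cite{M} solved their equation in a 2D disk of radius $R$, cutting off the gradients at the scale of the mean free path $l$. For broken time reversal symmetry he found
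\begin{equation}
-\ln G\simeq
\begin{cases}
4\pi g\ln (t\Delta), & 1\ll t\Delta\ll (R/l)^2,\\[3pt]
\dfrac{\pi g}{2}\dfrac{\ln^2(t/g\tau_0)}{\ln(R/l)}, & t\Delta\gg (R/l)^2 .
\end{cases}
\label{old}
\end{equation}
Here $g$ is the conductance per square in units of $e^2/h$, $\Delta$ is the mean level spacing and $\tau_0$ the mean free time. The second line is the log-normal (LN) tail of Altshuler, Kravtsov and Lerner \cite{AKL}, later obtained also from the ballistic $\sigma$--model \cite{MK2}. These exponents were argued to be independent of the shape of the sample and of the leads \cite{M,rev}. However, the derivations neither bound the corrections nor establish that the chosen saddle point dominates. Moreover, a direct search for optimal potentials \cite{SA,ARS} revealed compact traps which the $\sigma$--model does not describe.

Here I will solve the problem for a microscopic model with many channels, without using a saddle-point approximation. I will show that eq.~(\ref{old}) is correct if the whole boundary is open, that it fails in the leading order if even one side of the sample is insulating, and that the LN law holds only in a finite interval of time.

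I consider a connected graph of $V\ge2$ chaotic cavities. The cavity $x$ has $d_x$ contacts with $N$ channels each. The numbers $d_x$ are bounded, and the constants in the estimates may depend on this bound. A contact is either internal, joining two different cavities, or opens to one of two leads. The scattering matrices $U_x\in{\rm U}(m_x)$, $m_x=Nd_x$, are independent and Haar distributed (unitary symmetry). The passage from one cavity to the next takes unit time, so that the Heisenberg time is $t_H=2\pi/\Delta=\sum_x m_x$.

Let $U=\oplus_x U_x$. Let $B$ be the matrix which transfers each channel of an internal contact to its partner on the other side and annihilates the lead channels. Then
\begin{equation}
A_{ba}(t)=\langle b|U(BU)^{t-1}|a\rangle,\quad
G(t)=\sum_{a,b}\overline{|A_{ba}(t)|^2},
\label{G}
\end{equation}
where $a$ and $b$ run over the channels of the first and the second lead, and the bar denotes the ensemble average. I assume $t\ge{\rm const}\cdot V$. On a bipartite graph $A_{ba}(t)$ vanishes for one parity of $t$, and such terms and times are left out.

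The answer will be expressed through the Bose entropy $s(j)=(1+j)\ln(1+j)-j\ln j$. Assign a number $j_e\ge0$ to each internal contact $e$, put $j_e=0$ on the lead contacts, and let $j_x=d_x^{-1}\sum_{e\in x}j_e$. Define
\begin{eqnarray}
\Phi&=&\sum_x\Big[d_x\,s(j_x)-\sum_{e\in x}s(j_e)\Big],\label{Phi}\\
\sigma(\tau)&=&\min\Big\{\Phi:\ 2\sum_e j_e=\tau\Big\}.\label{sigma}
\end{eqnarray}
Since $s$ is concave, $\Phi\ge0$. Further, $\partial_\tau^2s(\tau j)=-j/[\tau(1+\tau j)]$ is convex in $j$, so that $\Phi$ is concave along every ray $j_e\propto\tau$. Therefore $\sigma$ is concave and non-negative, with $\sigma(0)=0$. In particular, it is non-decreasing and subadditive.

Below, $\epsilon$ stands for any quantity which is $O(V\ln(N+t))$. I will use the elementary estimates
\begin{equation}
\begin{aligned}
\ln\tbinom{m+n-1}{n}&=m\,s(n/m)+O(\ln(m+n+1)),\\
\ln\tbinom{m}{n}&=m\,s_F(n/m)+O(\ln(m+1)),
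\end{aligned}
\label{binom}
\end{equation}
where $s_F(j)=-j\ln j-(1-j)\ln(1-j)$. A change of $n$ by at most unity changes $ms$ and $ms_F$ by $O(\ln(m+1))$.

I begin with a lower bound on $G(t)$. The amplitude $A_{ba}(t)$ is a sum over paths, each contributing a product of $t$ matrix elements of $U$. Suppose that a path leaves through the channel $c$ exactly $n_c$ times and enters through it $n'_c$ times. The numbers $n'_c$ are a rearrangement of the $n_c$, and the cavity $x$ is visited $q_x=\sum_{c\in x}n_c$ times. The factor contributed by this cavity is a matrix element of $U_x^{\otimes q_x}$. Its orthogonal projection (with respect to the Haar measure) onto the matrix elements of the symmetric power of $U_x$ is
\[
\frac{1}{q_x!}\Big(\prod_{c\in x}n_c!\,n'_c!\Big)^{1/2}
\langle n|{\rm Sym}^{q_x}U_x|n'\rangle ,
\]
where $|n\rangle$ are normalized boson Fock states. Thus all the $W(n)$ paths with given $\{n_c\}$ have the same projection, and no cancellation between them is possible. Bessel's inequality and Schur's orthogonality relations give
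\begin{equation}
\overline{|A_{ba}|^2}\ge\sum_{\{n_c\}}
\left[\frac{W(n)\prod_c n_c!}{\prod_x q_x!}\right]^2
\prod_x\binom{m_x+q_x-1}{q_x}^{-1}.
\label{bessel}
\end{equation}

The product $W(n)\prod_c n_c!$ counts the Eulerian paths in a directed graph having $n_c$ distinguishable edges for each channel $c$. Close these paths through an auxiliary vertex. By the BEST theorem \cite{BEST}, the number of Eulerian circuits is $\prod_x(q_x-1)!$ times the number of spanning trees directed towards a root. The latter is at least one. Hence, for paths visiting all cavities, the square bracket in (\ref{bessel}) is at least $t^{-V}$.

Denote by $h=(x,e)$ the half of the contact $e$ adjacent to $x$, and by $n_h$ the number of exits from $x$ through an internal contact $e$. Summing in (\ref{bessel}) over the distributions of these exits among the $N$ channels, we get
\begin{equation}
\overline{|A_{ba}|^2}\ge t^{-2V}w,\qquad
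w=\frac{\prod_h\binom{N+n_h-1}{n_h}}{\prod_x\binom{m_x+q_x-1}{q_x}},
\label{w}
\end{equation}
where $\{n_h\}$ may be taken from any path of length $t$ from $a$ to $b$ which visits all cavities. Start from such a path of length $O(V)$ with the parity of $t$. Lengthen it to $t$ by inserting round trips through the internal contacts, in numbers proportional (up to rounding) to the minimizer $j_e$ of (\ref{sigma}) at $\tau=t/N$. Then $\sum_h|n_h-Nj_e|=O(V)$, and eq.~(\ref{binom}) yields $\ln w=-N\sigma(t/N)+\epsilon$.

For the upper bound I use the identity
\[
\sum_t z^tA_{ba}(t)=
-\frac{\partial_\eta\det[1-zU(B+\eta|a\rangle\langle b|)]}{\det(1-zUB)} ,
\]
whose numerator is independent of $\eta$. Expand the numerator in traces of antisymmetric powers, and the inverse denominator in traces of symmetric powers. Since $U$ conserves the numbers $p_x$ of fermions and $q_x$ of bosons in each cavity, we obtain
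\begin{equation}
A_{ba}(t)=\!\!\sum_{|p|+|q|=t}\!\!\pm\,
{\rm Tr}[\Lambda^p(U)X_p]\;{\rm Tr}[{\rm Sym}^q(U)Y_q].
\label{split}
\end{equation}
Here $|p|=\sum_xp_x$, $\Lambda^p(U)=\otimes_x\Lambda^{p_x}U_x$, and similarly for $q$. The operator $Y_q$ moves all bosons across the internal contacts. The operator $X_p$ does the same with the fermions, except that exactly one of them is moved from $b$ to $a$. Any other particle in a lead channel gives zero, and both operators are restricted to the indicated sectors. Their matrix elements between Fock states are $0$ or $\pm1$.

If a representation $\pi$ is a sum of inequivalent irreducible ones of dimensions at least $D$, Schur's relations give $\overline{|{\rm Tr}\,\pi(U)Z|^2}\le\|Z\|^2/D$, with the Hilbert--Schmidt norm. By the Pieri rule and the dimension formula \cite{FH}, the representation $\Lambda^p\otimes{\rm Sym}^q$ of ${\rm U}(m)$ with $p+q>0$ consists of at most two inequivalent irreducible parts. They take up the fractions
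\[
\frac{p(m+q)}{m(p+q)}\qquad\text{and}\qquad\frac{q(m-p)}{m(p+q)}
\]
of its dimension. Each non-zero fraction is at least $1/mt$. Taking $Z=X_p\otimes Y_q$, we see that the mean square of a term in (\ref{split}) does not exceed
\begin{equation}
\prod_x(m_xt)\;\frac{\|X_p\|^2}{\prod_x\binom{m_x}{p_x}}\;
\frac{\|Y_q\|^2}{\prod_x\binom{m_x+q_x-1}{q_x}} .
\label{term}
\end{equation}

The last factor is the sum of the weights $w$, eq.~(\ref{w}), over all $\{n_h\}$ for which $q_x$ particles leave and $q_x$ enter each cavity. Put $j_e=(n_h+n_{h'})/2N$, where $h,h'$ are the two halves of $e$. Then $m_xj_x=q_x$, and the concavity of $s$ gives
\[
\ln w\le-N\Phi+\epsilon\le-N\sigma(|q|/N)+\epsilon .
\]
The fermion factor in (\ref{term}) is a sum of the analogous ratios $\prod_h\binom{N}{n_h}/\prod_x\binom{m_x}{p_x}$. Now $|m_xj_x-p_x|\le1$ and $2N\sum_ej_e=|p|-1$. The same argument leads to the functional (\ref{Phi}) with $s_F$ in place of $s$. This is not smaller than $\Phi$, because $s_F-s$ is concave on $[0,1]$. The logarithm of each ratio is thus at most $-N\sigma((|p|-1)/N)+\epsilon$.

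All the sums, including the one over $a,b$, contain $e^{\epsilon}$ terms, and $N\sigma(1/N)=\epsilon$. By the subadditivity of $\sigma$, the upper bound matches the lower one. We get therefore, for any network,
\begin{equation}
\ln G(t)=-N\sigma(t/N)+O\big(V\ln(N+t)\big).
\label{main}
\end{equation}

To see the connection with the $\sigma$--model, put $j_e=\sinh^2(\theta_e/2)$. In each cavity, bound $s(j_x)$ by the tangent to $s$ at an arbitrary point $\sinh^2(\theta_x/2)$. Using $s''=-1/[j(1+j)]$, we find
\begin{eqnarray}
\Phi&\le&\sum_h\int_{\theta_e}^{\theta_x}\frac{\cosh v-\cosh\theta_e}{\sinh v}\,dv\nonumber\\
&\le&\frac12\sum_h(\theta_e-\theta_x)^2
\max\Big\{1,\frac{\sinh\theta_e}{\sinh\theta_x}\Big\}.
\label{tangent}
\end{eqnarray}
The first line is an equality for the optimal $\theta_x$. For a slowly varying $\theta$ in 2D, $N\Phi$ reduces to $(g/4)\int d^2r\,(\nabla\theta)^2$, while the constraint in (\ref{sigma}) says that the spatial average of $\sinh^2(\theta/2)$ is $t/t_H$. These are the action and the self-consistency condition of MK. In contrast to them, eq.~(\ref{Phi}) holds for arbitrary gradients, so that no cut-off has to be introduced.

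Now I turn to a 2D sample. Place cavities at $L\times L$ nodes of a square lattice. Let each bond be a wire made of $k$ contacts and $k-1$ two-contact cavities in series, so that $g=N/k$. I take a fixed odd $k\ge7$. From here on the constants may depend on $k$, but not on $L$, $N$ or $t$. The sides of the square bisect the outermost bonds. A side is either insulating (these bonds are removed) or open (their middle contacts open to a lead). The open part of the boundary is divided between the two leads in any way. Define
\begin{equation}
\alpha=\begin{cases}
2\pi,&\text{all sides open},\\
\pi/2,&\text{two adjacent sides insulating},\\
\pi,&\text{otherwise}.
\end{cases}
\label{alpha}
\end{equation}
The usual two-terminal geometry has $\alpha=\pi$. I write $T=t/t_H$, so that $\tau=t/N$ is of order $TL^2$, and consider $T\ge1$ and large $L$.

The lower bound on $\Phi$ is based on an auxiliary electrical problem. Regard each half-contact as a resistance $1/2$, ground the middles of the lead contacts, and inject a unit current at the middle of an internal contact $e$. Let $i^e_h$ be the resulting currents, and $R_{ee'}$ the potential at the middle of $e'$.

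For the potentials at the nodes, the source may be split between the two ends of its wire. Reflect it in the sides, evenly in insulating sides and oddly in open ones. This gives a neutral system of images on a $4L\times4L$ torus. The lattice Green function there is $(1/2\pi)\ln[L/(1+r)]+O(1)$, with gradient $O(1/(1+r))$; cf.\ Ref.~\cite{LL}. Only the images in the nearest vertical side, in the nearest horizontal side, and in both of them can be closer than $L/2$ to the sample. Each reflection increases the distance to any point of the sample. If both these sides are open, the positive double image is therefore outweighed by a negative single one. In all cases at most $2\pi/\alpha$ logarithms remain, and
\begin{equation}
R_{ee'}\le\frac{k}{\alpha}\ln\frac{L}{1+r_{ee'}}+O(1),\quad
|i^e_h|\le\frac{\rm const}{1+r_{eh}} ,
\label{green}
\end{equation}
where $r$ denotes the distance in lattice units.

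I will need currents which nowhere exceed $1/2$. Choose a rectangle of the lattice around $e$, of size $O(1)$, so large that $|i_h^e|\le1/2$ outside it. Assign the capacity $1/2$ to the resistors of its wires, including those going to the leads, and the capacity $|i^e_h|$ to all other resistors. The rectangle (together with the ground, if it touches an open side) cannot be disconnected by removing one resistor. A cut separating $e$ from the ground thus contains either at least two of its resistors or none. In both cases the capacity of the cut is at least $1$. By the max-flow min-cut theorem \cite{FF}, there is a unit flow $\tilde i^e$ from $e$ to the ground within these capacities.

The Joule heat of $\tilde i^e$ exceeds that of $i^e$ by $O(1)$. The difference $\tilde i^e-i^e$ has no sources, so it is orthogonal to every potential flow $i^{e'}$, and its own heat is $O(1)$. For any probability distribution $\mu_e$, the flow $i=\sum_e\mu_e\tilde i^e$ then satisfies, by convexity and eq.~(\ref{green}),
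\begin{equation}
\begin{gathered}
|i_h|\le\tfrac12,\qquad\sum_h|i_h|^3=O(1),\\
\frac12\sum_hi_h^2\le\sum_{e,e'}\mu_e\mu_{e'}R_{ee'}+O(1).
\end{gathered}
\label{flow}
\end{equation}

Now take arbitrary $j_e$ with $2\sum_ej_e=\tau$, and put $u_e=\ln(1+j_e)$. Since $s(j)-\ln(1+j)$ is concave,
\begin{equation}
\Phi\ge\sum_x\Big[d_x\ln\Big(\frac1{d_x}\sum_{e\in x}e^{u_e}\Big)-\sum_{e\in x}u_e\Big].
\label{u}
\end{equation}
Let $I_h$ be any currents, counted towards the cavities and conserved in each of them, with $|I_h|\le1$. Jensen's inequality with the weights $(1+I_h)/d_x$ turns (\ref{u}) into
\begin{eqnarray}
\Phi&\ge&\sum_h\big[I_hu_e-(1+I_h)\ln(1+I_h)+I_h\big]\nonumber\\
&\ge&\sum_h\big[I_hu_e-\tfrac12I_h^2-\tfrac12|I_h|^3\big].
\label{dual}
\end{eqnarray}
Choose $I=Ci$ with $0<C\le2$, and $\mu_e=e^{u_e}/Z$, where $Z\ge\tau/2$ is the sum of $e^{u_e}$ over the internal contacts. Since $u_e=0$ at the leads,
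\[
\sum_hI_hu_e=C\sum_e\mu_eu_e=C(\ln Z-H),
\]
where $H=-\sum_e\mu_e\ln\mu_e$ lies between $0$ and $2\ln L+O(1)$.

The quadratic term in (\ref{dual}) is controlled by the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}. For a bounded probability density $f$ of compact support in the plane it reads
\[
\int f\ln f+2\iint f({\bf r})f({\bf r}')\ln|{\bf r}-{\bf r}'|\ge-1-\ln\pi .
\]
Spread each $\mu_e$ uniformly over the lattice cell containing $e$. As a cell contains $O(1)$ contacts, we get $\sum\mu_e\mu_{e'}\ln(1+r_{ee'})\ge H/2-O(1)$. With $\xi=\ln L-H/2$, eqs.~(\ref{green}), (\ref{flow}) and (\ref{dual}) now give
\begin{equation}
\Phi\ge C\ln T+\Big(2C-\frac{kC^2}{\alpha}\Big)\xi-O(1).
\label{C}
\end{equation}
For $C\ge2\alpha/k$ the coefficient of $\xi$ is non-positive, and $\xi$ can be replaced by its upper bound $\ln L$. Such values of $C$ are allowed, since $k>\alpha$. Put $T_*=L^{4k/\alpha-2}$. In the regions $T\le L^2$, $L^2\le T\le T_*$ and $T\ge T_*$, I choose $C=2\alpha/k$, $C=\alpha\ln(TL^2)/(2k\ln L)$ and $C=2$, respectively. This yields $\sigma\ge\sigma_0-O(1)$, where
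\begin{equation}
\sigma_0=\begin{cases}
(2\alpha/k)\ln T,&1\le T\le L^2,\\[3pt]
\dfrac{\alpha}{4k}\dfrac{\ln^2(TL^2)}{\ln L},&L^2\le T\le T_*,\\[7pt]
2\ln(TL^2)-(4k/\alpha)\ln L,&T\ge T_* .
\end{cases}
\label{s0}
\end{equation}

It remains to show that this bound is attained. Measure the distance $r$ from the center of the sample if $\alpha=2\pi$, from the midpoint of an insulating side if $\alpha=\pi$, and from a corner between insulating sides if $\alpha=\pi/2$. At the nodes, put
\begin{equation}
\theta=\lambda\ln\frac{\rho}{\max(r,r_0)}\quad\text{for } r<\rho=L/4,
\label{trial}
\end{equation}
and $\theta=0$ elsewhere, with $2\le r_0\le\rho/2$ and $3\le\lambda=O(1)$. Linear interpolation along the wires defines $\theta_x$ in the cavities and $\theta_e$ at the middles of the contacts.

The differences $\theta_e-\theta_x$ are $O(1/(1+r))$. Where $\theta_x\ge1$, the last factor in (\ref{tangent}) is $1+O(1/(1+r))$, and the resulting corrections sum to $O(1)$. Where $\theta_x<1$, I replace $\theta_x$ by the largest adjacent $\theta_e$, which makes this factor equal to unity. These cavities lie at $r\ge{\rm const}\cdot L$ and contribute $O(1)$. Denoting by $\delta\theta$ the drop of $\theta$ on a bond, we have
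\[
\Phi\le\frac1{4k}\sum_{\rm bonds}(\delta\theta)^2+O(1)
=\frac{\alpha\lambda^2}{4k}\ln\frac{\rho}{r_0}+O(1).
\]

The plateau $r\le r_0$ alone ensures $\sum_ej_e\ge{\rm const}\cdot r_0^2(\rho/r_0)^\lambda$. Since $\sigma$ is non-decreasing, it suffices to make this quantity larger than $\tau$. First take $\lambda=4$ and $r_0={\rm const}\cdot L/\sqrt T$, with a small constant. When this $r_0$ falls below $2$, take instead $r_0=2$ and $\lambda=[\ln(TL^2)+O(1)]/\ln L$. These choices reproduce the first two lines of (\ref{s0}), which agree up to $O(1)$ when $T$ is of order $L^2$.

For $T\ge T_*$, keep $r_0=2$ and $\lambda=4k/\alpha$, so that the value $j_0$ of $j_e$ on the plateau is of order $L^\lambda$. Add $\tau$ to $j_e$ at the middle contact of one wire of the plateau. As $s(j)=\ln j+O(1)$ for $j\ge1$, the two adjacent cavities add $2\ln(\tau/j_0)+O(1)$ to $\Phi$. This reproduces the third line.

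Thus $\sigma=\sigma_0+O(1)$ for all $T\ge1$. Together with eq.~(\ref{main}), this gives the final result:
\begin{align}
G&\sim T^{-2\alpha g},&&1\le T\le L^2,\label{r1}\\
G&\sim\exp\Big\{-\frac{\alpha g}{4}\frac{\ln^2(TL^2)}{\ln L}\Big\},&&L^2\le T\le T_*,\label{r2}\\
G&\sim L^{4N^2/\alpha g}\,(TL^2)^{-2N},&&T\ge T_*,\label{r3}
\end{align}
where $T=t\Delta/2\pi$ and $T_*=L^{4N/\alpha g-2}$. The sign $\sim$ means equality up to a factor $\exp O(g+L^2\ln(N+t))$. The exponents are therefore asymptotically exact, uniformly in time, when $T\gg1$ and $N\gg L^2\ln N$.

Let us compare this with eq.~(\ref{old}). The ratio $R/l$ corresponds to $L$, and $\tau_0$ to the time $k^2$ of diffusion along one wire, so that $TL^2$ is of order $t/g\tau_0$. For $\alpha=2\pi$, eqs.~(\ref{r1}) and (\ref{r2}) then coincide with (\ref{old}), including the coefficients, the crossover time and the factor $g$ under the logarithm. For the two-terminal geometry, however, both exponents are two times smaller. For example, $G\sim(t\Delta)^{-2\pi g}$ instead of $(t\Delta)^{-4\pi g}$. With an insulating corner they are four times smaller.

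The reason is seen from eq.~(\ref{trial}): a trap placed at a reflecting boundary has to be screened from the leads only within the angle $\alpha$. Related effects are known for the multifractality of wave functions at surfaces \cite{surf} and corners \cite{corner}, and for the Moser--Trudinger inequality in domains with corners \cite{CY}. I am not aware that the consequence for $G(t)$ has been drawn before.

The LN law ends at $T_*$, where the slope $-d\ln G/d\ln t$ given by (\ref{r2}) reaches $2N$. This is the number of channels which must be blocked to isolate a piece of one wire. The third regime is thus due to a compact trap, as are the non-universal tails of Refs.~\cite{SA,ARS}.

Such traps can remove the LN regime altogether. Consider the plain square lattice, $k=1$ and $g=N$, with all sides open. A single non-zero $j_e=\tau/2$ gives $\Phi=2[4s(\tau/8)-s(\tau/2)]=6\ln\tau+O(1)$. By eq.~(\ref{main}), $-\ln G\le6g\ln(TL^2)$, with the same error as above. The LN expression (\ref{r2}) with $\alpha=2\pi$ has an exponent of at least $2\pi g\ln(TL^2)$ for all $T\ge L^2$. Since $6<2\pi$, it fails for this lattice in the whole of its expected range.

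The ultimate decay can be found in any dimension. For a fixed network, let $M$ be the smallest number of contacts leaving a set of cavities which contains both ends of some internal contact. Taking equal $j_e$ inside the optimal set and zero elsewhere, we get $\sigma\le M\ln\tau+O(1)$ as $\tau\to\infty$. Conversely, eq.~(\ref{u}) implies
\[
\Phi\ge\sum_x\sum_{e\in x}\big(\max_{e'\in x}u_{e'}-u_e\big)-O(1).
\]
For each level $0<v<\max u_e$, consider the cavities having a contact with $u_e>v$. At least $M$ contacts leave this set, and all of them have $u_e\le v$. Integration over $v$ bounds the double sum from below by $M\max u_e\ge M\ln\tau-O(1)$. Hence
\begin{equation}
G(t)=t^{-NM+O(V)},\qquad t\to\infty .
\label{cut}
\end{equation}
This generalizes the power-law decay of a single cavity \cite{SS}. In particular, the 3D law $\exp(-{\rm const}\cdot\ln^3t)$ of Refs.~\cite{M,MK2,SA} cannot be the final asymptotics in such a network. A minimal cut also governs trapping for a classical random walk in a Dirichlet environment \cite{T}, whose averaged path weights are closely related to (\ref{w}).

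In conclusion, the MK action with its self-consistency condition has been obtained as the smooth limit of a variational principle, eq.~(\ref{main}), which follows directly from the scattering matrices. The separation (\ref{split}) into fermion and boson factors is the usual starting point of the supersymmetry method for Haar averages \cite{Z}. What allows rigorous bounds here is that the boson sector alone gives a sum of positive terms, while the fermions cannot lower the action. The global minimum then confirms the saddle point of Ref.~\cite{M} for an open sample, and shows how it must be changed by insulating boundaries and at the longest times.

The proof is restricted to networks of unitary symmetry, and the error in (\ref{main}) grows with the number of cavities. The $\sigma$--model suggests that eqs.~(\ref{r1}) and (\ref{r2}) remain valid under the weaker condition $g\gg\ln L$, that they hold for a polygon with $\alpha\le\pi$ set by its sharpest insulating corner, and that their exponents acquire a factor $\beta/2$ in the other symmetry classes. I have not proved these extensions.

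\end{document}
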